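\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\sig}{\sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\REG}{\mathrm{REG}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\CDH}{\mathrm{CDH}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dn}{{\downarrow}}
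\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Splicing Systems with Two Test Tubes\\ Generate Only Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A test tube system, also called a communicating distributed H~system, consists of finite splicing systems that exchange words through filters. One tube generates only regular languages, and three tubes generate all recursively enumerable languages. The power of two tubes has been open since the model was introduced in 1996. We prove the conjecture that two tubes generate only context-free languages. In fact, they generate exactly the languages of a simple kind of one-counter automaton, which can be constructed effectively. We then classify all communication graphs. Without a cycle, one obtains the regular languages. With pairwise disjoint cycles, one obtains non-regular languages, but only context-free ones. If some tube lies on two cycles, one obtains all recursively enumerable languages.
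\end{abstract}

\section{Introduction}

Splicing was proposed by Head \cite{Head87} as a model of the way in which restriction enzymes and a ligase recombine DNA molecules. In its usual form \cite{Paun96}, a rule $(u_1,v_1;u_2,v_2)$ cuts one word between $u_1$ and $v_1$, cuts another word between $u_2$ and $v_2$, and joins the left part of the first word to the right part of the second. A finite set of axioms and a finite set of rules form a \emph{splicing system}. It describes one test tube in which the reactions are allowed to go on indefinitely.

One tube computes little. Its language is regular, by a theorem of Culik~II and Harju \cite{CulikH91}; see also Pixton \cite{Pixton96}. Not every regular language arises \cite{Gatterdam89}, and Kari and Kopecki \cite{KariKopecki} showed how to decide which ones do. If auxiliary letters are allowed, one obtains precisely the regular languages \cite{PRS98}. A central question about splicing is therefore how much has to be added to obtain a universal computer.

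Csuhaj-Varj\'u, Kari, and P\u{a}un \cite{CKP96} suggested using several tubes. Each tube has its own axioms and rules, and a \emph{filter}, which is a set of letters. A word passes a filter if all its letters belong to it. In every round, the reactions in each tube run to completion. Then each word is copied into every tube whose filter it passes, and a word that passes no filter stays where it is. The result is the set of terminal words that appear in a designated output tube. These \emph{test tube systems} are also known as \emph{communicating distributed H~systems}. The class of languages generated with $n$ tubes is denoted by $\CDH_n$.

\begin{example}
The following is the standard way to count with two tubes, cf.~\cite{CKP96,PRS98}. The output tube has the axioms $cabc$, $ebd$, $dae$, the rules $(b,c;e,bd)$ and $(da,e;c,a)$, and the filter $\{a,b,c\}$. The other tube has the axioms $ec$, $ce$, the rules $(b,d;e,c)$ and $(c,e;d,a)$, and the filter $\{a,b,d\}$. The first tube turns $ca^kb^kc$ into $da^{k+1}b^{k+1}d$, one end at a time. The second tube changes both letters $d$ back into $c$. A word of which only one end has been treated passes neither filter. With terminal alphabet $\{a,b,c\}$, the generated language is $\{ca^kb^kc\mid k\ge1\}$.
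\end{example}

It was shown in \cite{CKP96} that test tube systems generate all recursively enumerable languages. The number of tubes was then reduced to ten \cite{ZFM97}, to seven \cite{Paun97}, and finally to three, by Priese, Rogozhin, and Margenstern \cite{PRM98}. This left the case of two tubes, for which it was conjectured that only context-free languages are generated; see \cite[Chapter~10]{PRS98}. Later work showed that two tubes become universal if the model is changed. One may use more powerful filters \cite{FF99,FZ01}, or forbid a tube to send words to itself \cite{VM11}. For the original model it was, to our knowledge, not even known whether the languages are recursive.

In this paper we prove the conjecture and determine $\CDH_2$ exactly. It is the class of languages accepted by one-counter automata that start and stop with an arbitrary counter value, and whose only zero test is that certain letters must be read while the counter is zero (Theorem~\ref{thm:two}). Writing $\REG$, $\CF$, and $\RE$ for the regular, context-free, and recursively enumerable languages, we obtain
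\[
  \REG=\CDH_1\subsetneq\CDH_2\subsetneq\CF\subsetneq\CDH_3=\RE .
\]
We also explain the gap between two and three tubes. Let words travel only along the edges of a given directed graph. We show that the graph supports universal computation if and only if some tube that can reach the output lies on two different cycles. All other graphs yield only context-free languages (Theorem~\ref{thm:graphs}). For systems without a terminal alphabet, as originally defined in \cite{CKP96}, it follows that the hierarchy given by the number of tubes has exactly four levels (Corollary~\ref{cor:hierarchy}).

The idea is as follows. Inside a tube, the two ends of a long word are processed independently. All they have in common is the sequence of tubes that the word has visited. If some tube lies on two cycles, this sequence can carry arbitrary messages between the ends. With two tubes the sequence alternates, so it carries only a number. To turn this into a proof, we unfold the system into an infinite automaton whose $e$-th level holds the material that is transferred $e$ times on its way to the output. The automaton has jumps across unboundedly many levels, and these are defined in terms of the automaton itself. We show that their lengths form the least solution of a finite system of inclusions between sets of integers, and hence are ultimately periodic.

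We build on two earlier ideas. Our treatment of a single tube is a variant of Pixton's automaton construction \cite{Pixton96}. The periodicity of the least solutions is due to Clemente, Lasota, Lazi\'c, and Mazowiecki \cite{CLLM19}, who needed it for timed pushdown automata; we include a short proof.

The paper is organized as follows. Section~\ref{sec:notation} contains the definitions and the lemma on sets of integers. Section~\ref{sec:two} treats two tubes, and Section~\ref{sec:graphs} treats arbitrary graphs. Section~\ref{sec:decidability} draws the consequences for decision problems.

\section{Notation and Preliminaries}\label{sec:notation}

We use standard facts on regular and context-free languages, among them Parikh's theorem and the effective closure under rational transductions; see \cite{Berstel79,HU79}. The empty word is $\e$, and $\N$ contains $0$.

A \emph{splicing rule} over an alphabet $\Sig$ is a quadruple $(u_1,v_1;u_2,v_2)$ of words. From $x_1u_1v_1y_1$ and $x_2u_2v_2y_2$ it produces $x_1u_1v_2y_2$. The words $u_1v_1$ and $u_2v_2$ are its \emph{sites}, and its \emph{twin} is the rule $(u_2,v_2;u_1,v_1)$. For a set $R$ of rules, $\sig_R^*(L)$ is the least language that contains $L$ and is closed under the rules in $R$. If $R$ is finite and $L$ is regular, then $\sig_R^*(L)$ is effectively regular \cite{CulikH91,Pixton96}.

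Many authors let a splicing step produce both recombinants. This amounts to requiring that $R$ be \emph{symmetric}, that is, closed under taking twins. Our upper bounds hold for all finite sets of rules and our constructions use symmetric ones, so the results hold under either convention.

A \emph{communication graph} $\cG$ is a finite directed graph without loops or parallel edges. Its vertices are called \emph{tubes}, and one of them is the \emph{output tube} $o$. By a cycle we mean a simple directed cycle. A \emph{test tube system} $\Gamma$ on $\cG$ consists of an alphabet $\Sig$, a terminal alphabet $T\subseteq\Sig$, and, for every tube $i$, a finite set $A_i\subseteq\Sig^*$ of axioms, a finite set $R_i$ of rules, and a filter $V_i\subseteq\Sig$. We write $\sig_i^*$ for $\sig_{R_i}^*$. Tube $i$ retains the words that pass its own filter and the words that cannot go anywhere else, that is, the words in
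\[
  W_i=V_i^*\cup\Bigl(\Sig^*\setminus\bigcup_{i\to j}V_j^*\Bigr).
\]
Its contents after $t$ rounds are given by
\[
  C_i^0=A_i,\qquad
  C_i^{t+1}=\bigl(\sig_i^*(C_i^t)\cap W_i\bigr)\cup\bigcup_{j\to i}\bigl(\sig_j^*(C_j^t)\cap V_i^*\bigr).
\]
The generated language is $L(\Gamma)=T^*\cap\bigcup_{t\ge0}C_o^t$. We let $\cL(\cG)$ be the class of languages generated on $\cG$. For the complete graph on $n$ tubes this is the model described in the introduction, and $\cL(\cG)=\CDH_n$. The subclass of $\CDH_n$ obtained with $T=\Sig$ is denoted by $\TT_n$.

After the first round no word is ever lost. We can therefore replace the rounds by a fixed point.

\begin{lemma}\label{lem:fix}
Let $A_i'=C_i^1$, which is effectively regular, and let $(K_i)_i$ be the least solution of
\begin{equation}\label{eq:fix}
  K_i=\sig_i^*\Bigl(A_i'\cup\bigcup_{j\to i}(K_j\cap V_i^*)\Bigr).
\end{equation}
Then $L(\Gamma)=T^*\cap\bigl(A_o\cup(K_o\cap W_o)\bigr)$. If $A_i\subseteq W_i$ for all $i$, the same holds with $A_i'=A_i$.
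\end{lemma}

\begin{proof}
Let $t_0=1$ for the first claim and $t_0=0$ for the second. For $t\ge t_0$ we have $C_i^t\subseteq W_i$, and hence $C_i^t\subseteq C_i^{t+1}$. Let $C_i=\bigcup_{t\ge t_0}C_i^t$ and $K_i'=\sig_i^*(C_i)=\bigcup_{t\ge t_0}\sig_i^*(C_i^t)$. Then $K_i'\cap W_i=C_i$, and $K_j'\cap V_i^*\subseteq C_i$ whenever $j\to i$. So $K_i'$ contains the right side of \eqref{eq:fix} evaluated at $K'$, which gives $K_i\subseteq K_i'$. Conversely, $C_i^t\subseteq K_i$ by induction on $t\ge t_0$. Thus $K_i=K_i'$ and $C_o=K_o\cap W_o$.
\end{proof}

\subsection{Inclusions Between Sets of Integers}

For $X,Y\subseteq\Z$ let $X+Y=\{x+y\mid x\in X,\ y\in Y\}$, and define $-X$ and $X-Y$ likewise. An \emph{integer system} is a finite set of inclusions $X\supseteq t$. Here $X$ is a variable ranging over subsets of $\Z$, and $t$ is built from variables and singletons by $+$, $-$, and intersection with fixed, possibly unbounded, intervals. Two unknown sets are never intersected. Every integer system has a least solution.

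A subset of $\Z$ is \emph{semilinear} if it is a finite union of sets $a+b\N$ with $a,b\in\Z$. These sets are effectively closed under union and under the operations above, and their equality is decidable.

\begin{lemma}[cf.~\cite{CLLM19}]\label{lem:int}
The least solution of an integer system consists of semilinear sets, and it can be computed.
\end{lemma}

\begin{proof}
With auxiliary variables, every inclusion takes one of the forms $X\supseteq\{k\}$, $X\supseteq Y+Z$, $X\supseteq-Y$, $X\supseteq Y\cap H$. Let $\nu$ be the number of variables. Let $c\ge1$ bound the absolute values of all constants $k$ and all finite endpoints of intervals $H$. Put $\theta=c\,2^{2\nu+1}$ and $\pi=\theta!$. To \emph{push} a non-zero integer by $\delta\ge0$ means to increase its absolute value by $\delta$ and keep its sign. Call a set \emph{closed} if pushing any of its elements of absolute value at least $\theta$ by $\pi$ gives another element.

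We claim that the sets in the least solution are closed. An integer $m$ belongs to $X$ if and only if there is a finite derivation tree for it, in which each node carries a variable and a value. Let $|m|\ge\theta$, and descend from the root until the absolute value is at most $c$ for the first time. At a sum, choose a child whose value has the same sign as that of its parent and at least half the absolute value. Number the nodes of this path from the bottom, and let $a_0,\dots,a_t$ be their absolute values. Then $a_0\le c<a_1,\dots,a_t$ and $a_{l+1}\le2a_l$.

Suppose that the subtree at a node $l\ge1$ is replaced by a derivation, for the same variable, of its value pushed by $\delta$. If we push the values of all its ancestors by $\delta$, we again have a derivation tree. This is clear at sums and negations. At an intersection it holds because an interval $H$ that contains a number of absolute value greater than $c$ is unbounded in that direction.

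For $0\le i\le2\nu$, let $l_i$ be the least index with $a_{l_i}>c\,2^i$. Then $a_{l_i}\le c\,2^{i+1}$, so both $l_i$ and $a_{l_i}$ increase strictly with $i$. Two of these $2\nu+1$ nodes carry the same variable and the same sign. The value of the upper one is the value of the lower one pushed by some $\delta$ with $0<\delta\le\theta$. By repeatedly substituting the upper subtree for the lower one, we can push $m$ by any multiple of $\delta$, and in particular by $\pi$. This proves the claim.

Now start with empty sets. In each step, add the current right sides to the left sides, and replace every set by its least closed superset. All sets so obtained are effectively semilinear, and by the claim they are contained in the least solution. A closed set is determined by its elements of absolute value less than $\theta$ and, for each sign and each residue modulo $\pi$, its first element of absolute value at least $\theta$, if any. Hence increasing chains of closed sets are finite. The iteration therefore reaches a solution, which must be the least one.
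\end{proof}

\section{The Case of Two Tubes}\label{sec:two}

An \emph{anchored counter automaton} over $T$ is a nondeterministic finite automaton with a counter that holds a natural number, together with a set $T_0\subseteq T$ of \emph{anchors}. A transition reads a letter, reads $\e$, increments the counter, or decrements it. An anchor can be read only when the counter is zero, and there is no other zero test. A word is accepted if it is read by a run from an initial state to a final state, where the first and last counter values are arbitrary. The accepted language is a one-counter language, and so it is context-free.

\begin{theorem}\label{thm:two}
A language belongs to $\CDH_2$ if and only if it is accepted by an anchored counter automaton. Both translations are effective. Moreover, $\cL(\cG)=\CDH_2$ whenever $\cG$ is a cycle.
\end{theorem}

\begin{example}\label{ex:anbn}
The language $\{ca^kb^kc\mid k\ge1\}$ is accepted with the anchor $c$, but $\{a^kb^k\mid k\ge1\}$ is not accepted by any anchored counter automaton. Indeed, if neither $a$ nor $b$ is an anchor, then every sequence of consecutive transitions on these letters is a run from a sufficiently large counter value, and the language is regular. Otherwise, the counter is zero just after the last $a$ in every run, or just before the first $b$ in every run. Then the runs for two different values of $k$ can be crossed. So Theorem~\ref{thm:two} gives $\REG\subsetneq\CDH_2\subsetneq\CF$.
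\end{example}

In Section~\ref{sec:bridges} we describe one tube by an automaton, and in Section~\ref{sec:unfold} we extend this description to a cycle of tubes. Section~\ref{sec:markers} provides the converse simulation, and Section~\ref{sec:prooftwo} proves the theorem.

For the upper bounds we write rules in Pixton's more general form \cite{Pixton96}. A \emph{triplet} $(u_1,u_2;v)$, with sites $u_1$ and $u_2$, produces $x_1vy_2$ from $x_1u_1y_1$ and $x_2u_2y_2$. The rule $(u_1,v_1;u_2,v_2)$ acts exactly as the triplet $(u_1v_1,u_2v_2;u_1v_2)$.

\subsection{Bridges and Jumps}\label{sec:bridges}

Let $\cA$ be a possibly infinite automaton with edges labelled in $\Sig\cup\{\e\}$, initial state $s$, and final state $f$. Let $R$ be a finite set of triplets. For each $r=(u_1,u_2;v)\in R$, add a \emph{bridge}: a path labelled $v$ that consists of new states and leads from $b_r$ to $t_r\ne b_r$. Then add the least set of $\e$-edges, called \emph{jumps}, such that the following holds in the resulting automaton $\cA^R$ for all such $r$ and all states $p,q$.
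\begin{enumerate}[(a)]
\item If some path from $p$ to $f$ has its label in $u_1\Sig^*$, there is a jump from $p$ to $b_r$.
\item If some path from $s$ to $q$ has its label in $\Sig^*u_2$, there is a jump from $t_r$ to $q$.
\end{enumerate}
Each condition looks in one direction only: we do not ask that $p$ be reachable from $s$, or that $f$ be reachable from $q$. This is what will keep intersections of unknown sets out of our integer system.

\begin{lemma}\label{lem:bridge}
$L(\cA^R)=\sig_R^*(L(\cA))$.
\end{lemma}

\begin{proof}
Let $K=\sig_R^*(L(\cA))$. Suppose that $\cA^R$ accepts $x_1u_1y_1$ and $x_2u_2y_2$. There is a jump to $b_r$ from the state reached after $x_1$, and a jump from $t_r$ to the state reached after $x_2u_2$. So $x_1vy_2$ is accepted. Hence $K\subseteq L(\cA^R)$.

For the converse, let $P_r=\{x\mid xu_1\Sig^*\cap K\ne\emptyset\}$ and $S_r=\{y\mid\Sig^*u_2y\cap K\ne\emptyset\}$. Then $P_rvS_r\subseteq K$. Given a set $J$ of jumps, call a word $xzy$ \emph{$J$-admissible} if $z$ labels a path whose jumps lie in $J$ and which
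\begin{itemize}
\item starts in $s$ with $x=\e$, or starts in some $b_r$ with $x\in P_r$; and
\item ends in $f$ with $y=\e$, or ends in some $t_{r'}$ with $y\in S_{r'}$.
\end{itemize}
Any finitely many jumps of $\cA^R$ can be obtained by adding jumps one at a time, each justified by a path that uses only earlier ones. It suffices to show that during this process all admissible words lie in $K$. For $J=\emptyset$, they lie in $L(\cA)$ or in some $P_rvS_r$.

Suppose that all $J$-admissible words lie in $K$, and that a jump from $p$ to $b_r$ is added because of a path from $p$ to $f$ labelled $u_1y_1$. Consider an admissible word whose path uses the new jump, and let $x_1$ be its prefix up to the first use. Then $x_1u_1y_1$ is $J$-admissible, so $x_1\in P_r$. We may therefore start the path in $b_r$, just after that use, with $x_1$ in the role of $x$. This lowers the number of uses of the new jump. By induction, the word is $J$-admissible. A jump of type (b) is handled in the same way, by considering its last use.
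\end{proof}

\subsection{Unfolding a Ring}\label{sec:unfold}

A \emph{ring} of length $n\ge1$ consists of languages $A_i$, finite sets $R_i$ of triplets, and filters $V_i$, for $i\in\Z/n\Z$. Indices of tubes are read modulo $n$, and rules of different tubes are regarded as distinct. The \emph{languages of the ring} are the least solution of
\begin{equation}\label{eq:ring}
  K_i=\sig_i^*\bigl(A_i\cup(K_{i+1}\cap V_i^*)\bigr).
\end{equation}
For the moment the $A_i$ are arbitrary. Fix disjoint, possibly infinite automata $\cA_i$ accepting them, such that the initial state $s_i$ has no incoming edge and the final state $f_i\ne s_i$ has no outgoing edge. Let $\cB_i$ be $\cA_i$ together with the bridges of $R_i$, but without jumps.

The \emph{unfolding} $\cU$ has the states $(q,e)$, where $e\in\N$ is the \emph{level} and $q$ is a state of $\cB_e$. Level $e$ carries a copy of $\cB_e$. Consecutive levels are linked by the $\e$-edges
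\[
  (s_e,e)\to(s_{e+1},e+1)\qquad\text{and}\qquad(f_{e+1},e+1)\to(f_e,e).
\]
A \emph{$d$-path} is a path that stays on levels $e\ge d$ and reads on level $e$ only letters from $V_d\cap\dots\cap V_{e-1}$. On level $d$ it may read any letter. Finally, $\cU$ has the least set of jumps such that, for all $d\in\N$ and all $r=(u_1,u_2;v)\in R_d$, the following holds; see Figure~\ref{fig:jump}.
\begin{enumerate}[(a)]
\item If some $d$-path from $(p,e)$ to $(f_d,d)$ has its label in $u_1\Sig^*$, there is a jump from $(p,e)$ to $(b_r,d)$.
\item If some $d$-path from $(s_d,d)$ to $(q,e)$ has its label in $\Sig^*u_2$, there is a jump from $(t_r,d)$ to $(q,e)$.
\end{enumerate}
A jump created for $d$ has one end on level $d$ and the other on a level $e\ge d$. Consequently, the part of $\cU$ on the levels $e\ge d$ is determined by the conditions for these levels alone. In particular, adding $n$ to all levels maps the $d$-paths bijectively onto the $(d+n)$-paths.

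\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\footnotesize]
  \node (p) at (2,-1.1) {$(p,e)$};
  \node (b) at (4,0) {$(b_r,d)$};
  \node (t) at (6.5,0) {$(t_r,d)$};
  \node (q) at (8.5,-1.7) {$(q,e')$};
  \draw[->,thick] (0,-1.1) -- node[above] {$x_1$} (p);
  \draw[->,thick] (p) -- node[above left] {$\e$} (b);
  \draw[->,thick] (b) -- node[above] {$v$} (t);
  \draw[->,thick] (t) -- node[above right] {$\e$} (q);
  \draw[->,thick] (q) -- node[above] {$y_2$} (10.5,-1.7);
  \draw[->,dotted,thick] (p) -- node[below] {$u_1y_1$} (4.5,-1.1);
  \draw[->,dotted,thick] (5.8,-1.7) -- node[below] {$x_2u_2$} (q);
\end{tikzpicture}
\caption{A splicing on level $d$. The dotted paths justify the two jumps.}
\label{fig:jump}
\end{figure}

\begin{lemma}\label{lem:unfold}
$K_d$ is the set of labels of the $d$-paths from $(s_d,d)$ to $(f_d,d)$.
\end{lemma}

\begin{proof}
Let $\cU^N$ be defined like $\cU$, but with the levels $0,\dots,N$ only. The jumps of $\cU^N$ increase with $N$ and are jumps of $\cU$. Since paths are finite, their union satisfies (a) and (b). So $\cU$ is the union of the $\cU^N$.

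For $d\le N$, delete from $\cU^N$ the levels less than $d$ and the edges whose letters a $d$-path may not read. Call the result $\cU_d^N$, and let $L_d^N$ be its language from $(s_d,d)$ to $(f_d,d)$. Put $L_{N+1}^N=\emptyset$. Let $\cA$ consist of $\cA_d$ and, if $d<N$, of $\cU_{d+1}^N$ without its edges labelled in $\Sig\setminus V_d$, attached by the two linking edges. Then $L(\cA)=A_d\cup(L_{d+1}^N\cap V_d^*)$ and $\cU_d^N=\cA^{R_d}$. By Lemma~\ref{lem:bridge},
\[
  L_d^N=\sig_d^*\bigl(A_d\cup(L_{d+1}^N\cap V_d^*)\bigr).
\]
Thus $L_d^N$ is the result of iterating \eqref{eq:ring} $N-d+1$ times, starting from empty sets. The right sides of \eqref{eq:ring} commute with increasing unions, so $\bigcup_NL_d^N=K_d$.
\end{proof}

We now describe the lengths of the jumps. Let $m$ be at least the length of every site. For a tube $i$, a word $u$ with $|u|\le m$, and a state $q$ of any $\cB_j$, choose $d\equiv i\pmod n$ and define
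\begin{align*}
 F_i(u,q)&=\{k\in\N\mid\text{some $d$-path from $(s_d,d)$ to $(q,d+k)$ has its label in $\Sig^*u$}\},\\
 G_i(u,q)&=\{k\in\N\mid\text{some $d$-path from $(q,d+k)$ to $(f_d,d)$ has its label in $u\Sig^*$}\}.
\end{align*}
These sets do not depend on the choice of $d$. A \emph{move} is one of the following quadruples $(p,a,q,D)$, where $D\subseteq\Z$ is its set of \emph{displacements}:
\begin{itemize}
\item $(p,a,q,\{0\})$ for each edge of some $\cB_j$ from $p$ to $q$ with label $a\in\Sig\cup\{\e\}$;
\item $(s_j,\e,s_{j+1},\{1\})$ and $(f_{j+1},\e,f_j,\{-1\})$ for each tube $j$;
\item $(p,\e,b_r,-G_l(u_1,p))$ and $(t_r,\e,q,F_l(u_2,q))$ for each tube $l$, each $r=(u_1,u_2;v)\in R_l$, and all states $p,q$.
\end{itemize}
If $p$ lies in $\cB_j$ and $q$ lies in $\cB_{j'}$, every displacement is congruent to $j'-j$ modulo $n$. The edges of $\cU$ are exactly those that lead, with label $a$, from a state $(p,e)$ to a state $(q,e+k)$, where $(p,a,q,D)$ is a move and $k\in D$.

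The filters are expressed by the intervals $H_i(\e)=\N$ and
\[
  H_i(a)=\{k\in\N\mid a\in V_i\cap\dots\cap V_{i+k-1}\}\qquad(a\in\Sig).
\]
If $a$ belongs to all filters, then $H_i(a)=\N$. Otherwise, $H_i(a)=\{0,\dots,h\}$ for some $h<n$.

\begin{lemma}\label{lem:system}
The sets $F_i(u,q)$ and $G_i(u,q)$ form the least solution of the inclusions $F_i(\e,s_i)\supseteq\{0\}$, $G_i(\e,f_i)\supseteq\{0\}$, and, for every move $(p,a,q,D)$,
\begin{align}
 F_i(u',q)&\supseteq\bigl(F_i(u,p)+D\bigr)\cap H_i(a)&&\text{if $u'$ is a suffix of $ua$},\label{eq:F}\\
 G_i(u',p)&\supseteq\bigl(G_i(u,q)-D\bigr)\cap H_i(a)&&\text{if $u'$ is a prefix of $au$}.\label{eq:G}
\end{align}
Here $|u|,|u'|\le m$, and the sets $F_l$ and $G_l$ occurring in $D$ are treated as unknowns as well.
\end{lemma}

\begin{proof}
The inclusions say that $d$-paths can be extended by one edge, so the sets form a solution.

Let $(F',G')$ be any solution. Let $\cU'$ be the automaton on the states of $\cU$ whose edges are given by the moves, with displacements taken from $F'$ and $G'$. Suppose that a $d$-path of $\cU'$ leads from $(s_d,d)$ to $(q,d+k)$ and has a label with suffix $u'$, where $|u'|\le m$. We claim that $k\in F'_d(u',q)$. This holds for the empty path. For a longer path, remove the last edge and let $u$ be the longest suffix of the remaining label with $|u|\le m$. The claim follows from the induction hypothesis and \eqref{eq:F}. The corresponding claim for $G'$ follows from \eqref{eq:G}.

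These claims show that the jumps of $\cU'$ satisfy (a) and (b). So they include the jumps of $\cU$, and every $d$-path of $\cU$ is a $d$-path of $\cU'$. Applying the claims once more gives $F\subseteq F'$ and $G\subseteq G'$.
\end{proof}

\begin{lemma}\label{lem:regring}
If all $A_i$ are regular, one can construct an anchored counter automaton for $K_0$.
\end{lemma}

\begin{proof}
Choose the $\cA_i$ finite. Then there are finitely many moves, and Lemma~\ref{lem:system} gives an integer system. By Lemma~\ref{lem:int}, all sets of displacements are effectively semilinear.

For $q$ in $\cB_j$ with $0\le j<n$, represent $(q,nc+j)$ by the state $q$ and the counter value $c$. A move then changes the counter by an arbitrary element of a known semilinear set. This can be done by a finite automaton which, in each of its runs, only increments or only decrements. Such a run can be executed exactly when the resulting counter value is non-negative.

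A $0$-path may read the letter $a$ on level $e$ if and only if $e\in H_0(a)$. If $a$ belongs to all filters, this is no restriction. Otherwise, it means that $c=0$ and $j\in H_0(a)$. In that case we make $a$ an anchor and delete the edges labelled $a$ from every $\cB_j$ with $j\notin H_0(a)$.

By Lemma~\ref{lem:unfold}, $K_0$ is now the set of words read from $s_0$ with counter zero to $f_0$ with counter zero. The linking edges lead from $(s_0,0)$ to every $(s_0,nc)$ and from every $(f_0,nc)$ to $(f_0,0)$. Hence allowing arbitrary first and last counter values does not change the language.
\end{proof}

\subsection{Operations on Marked Words}\label{sec:markers}

For the lower bounds we program the tubes with a few simple operations. Take three disjoint alphabets: a work alphabet $\Delta\supseteq T$, a set of \emph{left markers} that contains a special marker $X_*$, and a set of \emph{right markers} that contains a special marker $Y_*$. A word is \emph{proper} if it consists of an optional left marker, a word over $\Delta$, and an optional right marker. Let $X\ne X_*$ and $X'$ be left markers, let $Y\ne Y_*$ and $Y'$ be right markers, and let $u,u'\in\Delta^*$. The \emph{operations} are:
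\begin{itemize}
\item the prefix replacements $Xu\mapsto X'u'$ and the erasure $X_*\mapsto\e$;
\item the suffix replacements $uY\mapsto u'Y'$ and the erasure $Y_*\mapsto\e$;
\item the joins $(Y,X)$, which produce $xy$ from $xY$ and $Xy$.
\end{itemize}
A \emph{program} on $\cG$ gives each tube a filter, finitely many operations, and finitely many proper axioms that pass this filter. We require that $T\subseteq V_o$, and that $XY$ be an axiom of every tube that has the join $(Y,X)$. A word is \emph{available} in a tube if it can be obtained there from the axioms by applying operations and by copying words along edges through filters.

\begin{lemma}\label{lem:program}
For every program on $\cG$ one can construct a test tube system on $\cG$, with symmetric rules, that generates the words of $T^*$ available in the output tube.
\end{lemma}

\begin{proof}
For each replacement or erasure $\rho\colon\alpha\mapsto\alpha'$ of a tube, take a new letter $Z_\rho$ that belongs to no filter. If $\rho$ acts on the left, give the tube the axiom $\alpha'Z_\rho$ and the rule $(\alpha',Z_\rho;\alpha,\e)$. If it acts on the right, give the tube the axiom $Z_\rho\alpha'$ and the rule $(\e,\alpha;Z_\rho,\alpha')$. For a join $(Y,X)$, take the rule $(\e,Y;X,\e)$. Add the twins of all these rules. Since $A_i\subseteq W_i$, the second form of Lemma~\ref{lem:fix} applies. It suffices to show that the proper words in $K_i$ are exactly the words available in tube $i$.

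The rules can perform the operations, which gives one inclusion. For the other, call the left markers and the letters $Z_\rho$ of right operations \emph{opening}. Call the right markers and the letters $Z_\rho$ of left operations \emph{closing}. By induction, an opening letter occurs only first in a word and a closing letter only last. Indeed, for every rule, the prefix kept from the first word then has no closing letter, and the suffix kept from the second word has no opening letter. In particular, a word without new letters is proper.

It remains to check that a proper result is always an axiom, one of the spliced words, or the result of an operation on proper words of the tube. The rule of a join performs the join, and its result is proper only if both words are. Its twin produces the axiom $XY$. By symmetry, let $\rho\colon\alpha\mapsto\alpha'$ act on the left. The twin of its rule produces $\alpha Z_\rho$, which is not proper. If $\alpha'\ne\e$, the rule itself must use $\alpha'Z_\rho$ as its first word, and it turns $\alpha y$ into $\alpha'y$. The latter is proper only if the former is.

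Finally, let $\rho$ be the erasure of $X_*$. The only words containing $Z_\rho$ are $Z_\rho$ and $X_*Z_\rho$. This follows by induction, because $Z_\rho$ is inherited from the second word of a splicing, and these two words contain no sites other than those of the rule for $\rho$ and its twin. So the rule turns $X_*y$ into $y$ or into $X_*y$.
\end{proof}

\begin{lemma}\label{lem:lower}
Suppose that $\cG$ has a cycle from which the output tube can be reached. Then every language accepted by an anchored counter automaton belongs, effectively, to $\cL(\cG)$.
\end{lemma}

\begin{proof}
Number the tubes of the cycle by $\Z/n\Z$, where $n\ge2$, such that there is an edge from $i+1$ to $i$ and tube $0$ is closest to the output. All other tubes get the filter $T$, no axioms, and no operations. Thus every terminal word in tube $0$ reaches the output.

We normalize the automaton $M$ without changing its language. Add a single initial state $q_0$ with an incrementing loop and a single final state $q_f$ with a decrementing loop, connected by $\e$-transitions to the old initial and final states. Every accepted word now has a run from $q_0$ with counter zero to $q_f$ with counter zero. Next, replace each increment or decrement by $n$ consecutive ones, through new states. Every state $q$ then has a \emph{phase} $\varphi(q)\in\Z/n\Z$, which is $0$ for the old states and changes along transitions as the counter does.

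Let $\Delta=T$, and take markers $X_q$ and $Y_q$ for every state $q$. The filter $V_i$ contains the markers of the states of phase $i$ and the letters of $T\setminus T_0$. The filter $V_0$ also contains the anchors. The markers $X_*$ and $Y_*$ belong to no filter. Tube $i$ has
\begin{itemize}
\item the axiom $X_qY_q$ and the join $(Y_q,X_q)$ for each $q$ of phase $i$;
\item the operation $X_q\mapsto X_p$ for each increment from $p$ to $q$ with $\varphi(q)=i$;
\item the operation $Y_p\mapsto Y_q$ for each decrement from $p$ to $q$ with $\varphi(p)=i$.
\end{itemize}
Tube $0$ also has the axiom $X_paY_q$ for each transition from $p$ to $q$ that reads $a\in T\cup\{\e\}$, the operations $X_{q_0}\mapsto X_*$ and $Y_{q_f}\mapsto Y_*$, and both erasures.

Consider a run from $p$ to $q$ that reads $w$, starts and ends with a counter value $e\equiv\varphi(p)$, and never goes below $e$. We show by induction on its length that $X_pwY_q$ is available in tube $e$. If the run has at most one transition, this word is an axiom. If the counter returns to $e$ in between, we use a join. Otherwise, the run consists of an increment, a run from some $p'$ to some $q'$ with counter at least $e+1$, and a decrement. Then $w$ contains no anchor, and $X_{p'}wY_{q'}$ is available in tube $e+1$. There it is rewritten to $X_pwY_q$, which passes the filter $V_e$. In particular, $X_{q_0}wY_{q_f}$ is available in tube $0$ for every $w\in L(M)$, and so is $w$.

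For the converse, a \emph{walk} is a sequence of consecutive transitions together with integer \emph{heights} that change as the counter does. Consider an available word in tube $i$ that has a marker or has just been produced by an operation, and let $w$ be its part over $T$. We claim that some walk reads $w$ and has the following properties.
\begin{enumerate}
\item If the left marker is $X_p$, the walk starts in $p$. Either $\varphi(p)=i$ and the first height is $0$, or $\varphi(p)=i-1$ and the first height is $-1$. If the left marker is $X_*$ or is absent, the walk starts in $q_0$ at a non-negative height.
\item The same holds for the right marker and the end of the walk, with $q_f$ in place of $q_0$.
\item All other heights are non-negative. Anchors are read only if $i=0$, and only at height $0$.
\end{enumerate}
The axioms satisfy the claim. Since $i\ne i-1$, a join concatenates two walks at height $0$. The operation $X_q\mapsto X_p$ prepends an increment from height $-1$ to height $0$, and $Y_p\mapsto Y_q$ appends a decrement. The remaining operations keep the walk. A word with a marker can be copied from tube $i$ only to tube $i-1$, and only if all its markers have phase $i-1$. It then contains no anchor, by property~3 if $i\ne0$ and by the filter if $i=0$. Raising all heights by one gives a suitable walk for tube $i-1$. This proves the claim.

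No operation applies to a word without markers. When such a word is produced, its walk is an accepting run. So the terminal words in the output tube are exactly those of $L(M)$, and Lemma~\ref{lem:program} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{sec:prooftwo}

The complete graph on two tubes is a cycle. So let $\cG$ be any cycle, and let $\Gamma$ be a system on $\cG$. Number the tubes such that $o=0$ and the edges lead from $i+1$ to $i$. Then \eqref{eq:fix} is a ring with the regular axiom sets $A_i'$, and Lemma~\ref{lem:regring} provides an anchored counter automaton for $K_o$. By Lemma~\ref{lem:fix}, the language $L(\Gamma)$ arises from $K_o$ by intersection with a regular language and union with a finite one. The usual product and union constructions perform these steps on anchored counter automata, with the same anchors. The converse is Lemma~\ref{lem:lower}. \qed

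\section{The Case of Arbitrary Graphs}\label{sec:graphs}

Tubes from which the output cannot be reached have no influence on $K_o$ in \eqref{eq:fix}, except through the regular sets $A_i'$. In this section we therefore count only cycles from which the output tube can be reached.

\begin{theorem}\label{thm:graphs}
Let $\cG$ be a communication graph.
\begin{enumerate}[(i)]
\item If $\cG$ has no cycle, then $\cL(\cG)=\REG$.
\item If $\cG$ has a cycle, but no tube lies on two different cycles, then $\CDH_2\subseteq\cL(\cG)\subseteq\CF$.
\item If some tube lies on two different cycles, then $\cL(\cG)=\RE$.
\end{enumerate}
All inclusions are effective.
\end{theorem}

In case (ii), one cycle can feed its non-regular output into another. We show in Section~\ref{sec:cf} that rings preserve context-freeness. Section~\ref{sec:re} deals with two cycles through one tube, and Section~\ref{sec:proofgraphs} proves the theorem.

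\subsection{Rings with Context-Free Axioms}\label{sec:cf}

Consider a ring in which all $A_j$ are context-free. We apply Section~\ref{sec:unfold} to automata that have a separate path for each axiom. Besides $s_j$ and $f_j$, the automaton $\cA_j$ has a state $\langle x,y\rangle_j$ whenever $xy\in A_j$. It has edges labelled $a$ from $\langle x,ay\rangle_j$ to $\langle xa,y\rangle_j$, and $\e$-edges from $s_j$ to $\langle\e,w\rangle_j$ and from $\langle w,\e\rangle_j$ to $f_j$.

We call the states $\langle x,y\rangle_j$ \emph{inner}. The remaining states are \emph{outer}, and there are finitely many of them. A variable $F_i(u,q)$ or $G_i(u,q)$ of Lemma~\ref{lem:system} is inner or outer according to its state $q$. The system of that lemma is now infinite, and our first task is to eliminate its inner variables.

Let $\Xi$ be the finite set of expressions $X$ and $X\cap\{h\}$, where $X$ is an outer variable and $0\le h<n$. Given values for the outer variables, the value of a word over $\Xi$ is the sum of its letters. The value $\sem{C}$ of a language $C\subseteq\Xi^*$ is the union of the values of its words.

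\begin{lemma}\label{lem:inner}
One can construct rational transductions $\lambda_{i,u,j}$ and $\mu_{i,u,j}$ from $\Sig^*$ to $\Xi^*$ with the following property. Assign any subsets of $\N$ to the outer variables. Then the least solution of the inclusions with an inner left side is
\[
  F_i(u,\langle x,y\rangle_j)=\sem{\lambda_{i,u,j}(x)},\qquad
  G_i(u,\langle x,y\rangle_j)=\sem{\mu_{i,u,j}(y)}.
\]
\end{lemma}

\begin{proof}
Let $q=\langle x,y\rangle_j$. All values are non-negative, so the inclusions \eqref{eq:F} for $q$ read
\begin{align*}
 F_i(u',q)&\supseteq F_i(u,s_j)&&\text{if $x=\e$ and $u'$ is a suffix of $u$},\\
 F_i(u',q)&\supseteq F_i(u,\langle x',ay\rangle_j)\cap H_i(a)&&\text{if $x=x'a$ and $u'$ is a suffix of $ua$},\\
 F_i(u',q)&\supseteq F_l(u_2,q)+F_i(u,t_r)&&\text{if $r=(u_1,u_2;v)\in R_l$ and $u'$ is a suffix of $u$}.
\end{align*}
Each right side contains at most one inner variable. A derivation is therefore a chain, and it can be followed by a transducer that reads $x$ and has the pairs $(i,u)$ as states. The transducer begins in $(i,u')$ by writing $F_i(u,s_j)$, as in the first line. It reads $a$ while passing from $(i,u)$ to $(i,u')$, as in the second line. Without reading, it may pass from $(l,u_2)$ to $(i,u')$ and write $F_i(u,t_r)$, as in the third line. For $\lambda_{i,u,j}$, it must end in $(i,u)$.

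To perform the tests, the transducer also keeps a record in $\{0,\dots,n-1,\infty\}$, initially $0$. Whenever it is to write a variable $X$, it has two options. It may write $X\cap\{h\}$ and add $h$ to the record, provided the result is less than $n$. Or it may write $X$ and set the record to $\infty$. It reads $a$ in state $(i,u)$ only if $H_i(a)=\N$ or the record lies in $H_i(a)$.

A finite record equals the sum so far, so only valid chains are followed. Conversely, along any valid chain the record can be kept exact until the sum reaches $n$. From then on the sum stays at least $n$, so the chain contains no further test with a finite interval.

The argument for $G$ is the mirror image, with $y$ read backwards. Rational transductions are closed under reversal.
\end{proof}

\begin{lemma}\label{lem:outer}
The values of the outer variables are effectively semilinear.
\end{lemma}

\begin{proof}
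Substitute the expressions of Lemma~\ref{lem:inner} into the inclusions with an outer left side. This does not change the least solution for the outer variables. Only finitely many of these inclusions involve no inner state. The others fall into finitely many families, each indexed by the states $q=\langle x,y\rangle_j$ of one tube. One kind of family is
\[
  F_i(u',b_r)\supseteq\bigl(F_i(u,q)-G_l(u_1,q)\bigr)\cap\N\qquad(xy\in A_j).
\]
Let $\overline\Xi$ be a copy of $\Xi$ in which $\overline\xi$ stands for $-\xi$. The family is equivalent to the single inclusion $F_i(u',b_r)\supseteq\sem{C}\cap\N$, where
\[
  C=\bigcup_{xy\in A_j}\lambda_{i,u,j}(x)\,\overline{\mu_{l,u_1,j}(y)}.
\]
This language is the image of $A_j$ under a rational transduction, so it is effectively context-free. The families for $G_i(u',t_r)$ are symmetric. Those for $F_i(u',f_j)$ and $G_i(u',s_j)$ are simpler, as they involve only one of the two transductions.

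Take a grammar for each such $C$. Regard its nonterminals as new variables, and turn each production $B\to\beta_1\cdots\beta_k$ into the inclusion $B\supseteq\beta_1+\dots+\beta_k$, the empty sum being $\{0\}$. For any values of the outer variables, the least value of the start symbol is $\sem{C}$. So the outer variables are part of the least solution of an integer system, and Lemma~\ref{lem:int} applies.
\end{proof}

A path of $\cU$ may descend to an inner state, read a factor of an axiom, and ascend again. The two distances and the factor are related by a context-free condition. The next lemma shows that one stack can check this condition and store the level at the same time.

\begin{lemma}\label{lem:subroutine}
Let $E\subseteq\dn^*\,\#\,\Sig^*\,\$\,\up^*$ be context-free, where $\dn,\up,\#,\$$ are new letters. One can construct a pushdown subroutine with the following behaviour. Started with the number $c$ in unary on the stack, it can read $z$ and stop with $c'\in\N$ on the stack if and only if $c'=c+k-k'$ for some $\dn^k\#z\$\up^{k'}\in E$.
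\end{lemma}

\begin{proof}
Take a grammar for $E$ in Chomsky normal form, with start symbol $S$. In a derivation tree, let $A\to BC$ be the production at the lowest common ancestor of the leaves $\#$ and $\$$. The subroutine guesses this production and works in three stages.

First, it guesses the path from the leaf $\#$ up to $B$, one production at a time. For a left sibling $D$ of the path, it adds to the number on the stack some $k$ with $D\Rightarrow^*\dn^k$. For a right sibling $D$, it reads a word of $\Sig^*$ derived from $D$, using the stack above the number.

Second, it adds an element of $\{k-k'\mid S\Rightarrow^*\dn^kA\,\up^{k'}\}$, by increments only or by decrements only.

Third, it guesses the path from $C$ down to the leaf $\$$. For a left sibling $D$, it reads a word of $\Sig^*$ derived from $D$. For a right sibling $D$, it subtracts some $k'$ with $D\Rightarrow^*\up^{k'}$.

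All sets of numbers used here are effectively semilinear by Parikh's theorem, so the finite control can choose from them. The guesses correspond exactly to the derivation trees, the pieces of $z$ are read in their proper order, and the total change is $k-k'$. The number first rises and then falls. Hence it remains non-negative throughout if and only if its final value is non-negative.
\end{proof}

\begin{lemma}\label{lem:cfring}
If all $A_j$ are context-free, the languages of the ring are effectively context-free.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $K_0$. We simulate the $0$-paths from $(s_0,0)$ to $(f_0,0)$ by a pushdown automaton that keeps an outer state in its finite control and the level on its stack. Moves between outer states have semilinear displacements by Lemma~\ref{lem:outer}. The condition $e\in H_0(a)$ can be checked on the top $n$ stack symbols. So these moves can be simulated directly.

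Every jump has an outer end. The rest of a path therefore consists of \emph{excursions}. An excursion leads from an outer state $p$, with displacement $k\ge0$, to some $\langle x,zy\rangle_j$. It reads $z$, and leads from $\langle xz,y\rangle_j$, with displacement $-k'\le0$, to an outer state $p'$. Let $E_{p,p'}$ be the set of all words $\dn^k\#z\$\up^{k'}$ that arise from such a sequence of moves.

Either $p=s_j$, $x=\e$, and $k=0$, or $p=t_r$ for some $r=(u_1,u_2;v)\in R_l$ and $k\in\sem{\lambda_{l,u_2,j}(x)}$. By Lemma~\ref{lem:outer}, the language $\{\dn^h\mid h\in\xi\}$ is effectively regular for each $\xi\in\Xi$. So the possible words $\dn^k$ are obtained from $x$ by a rational transduction. Likewise, the possible words $\up^{k'}$ are obtained from $y$. Thus $E_{p,p'}$ is a finite union of images of the $A_j$ under rational transductions, and it is effectively context-free.

A $0$-path can make the excursion from level $c$ if and only if $c+k-k'\ge0$ and all letters of $z$ lie in $V_0\cap\dots\cap V_{c+k-1}$. If $c+k\ge n$, the latter condition says that they lie in all filters. It is therefore enough to simulate two kinds of excursion. Those in which all letters of $z$ lie in all filters are handled by Lemma~\ref{lem:subroutine}. For those with $c+k<n$, there are finitely many triples $(c,k,k')$, each with a context-free set of permitted words $z$. The automaton checks that the level is $c$, reads such a word, and sets the level to $c+k-k'$. By Lemma~\ref{lem:unfold}, it accepts $K_0$.
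\end{proof}

\subsection{Two Cycles Through One Tube}\label{sec:re}

The next proof uses the rotate-and-simulate technique that is customary for splicing systems \cite{CKP96,PRS98,PRM98}. The route that a word takes through the graph tells both of its ends which step to perform.

\begin{lemma}\label{lem:re}
Suppose that a tube $h$ lies on two different cycles. Then $\RE\subseteq\cL(\cG)$, effectively. If the output tube lies on neither of the two cycles, it can be arranged to contain terminal words only.
\end{lemma}

\begin{proof}
Take a type-0 grammar with terminal alphabet $T$ and start symbol $S$. Let $\Delta$ consist of its symbols and a new letter $\#$. The word $w_2\#w_1$ represents the sentential form $w_1w_2$. An \emph{ordinary action} is a pair $(u,v)$ such that $u\to v$ is a production or $u=v\in\Delta$. It turns $xu$ into $vx$. Pairs of the second kind rotate the word, and pairs of the first kind perform a derivation step. So the words obtained from $\#S$ by ordinary actions are exactly the representations of sentential forms. There is one further action, \emph{stop}, which turns $\#w$ into $w$.

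Choose $\ell\ge1$ such that there are at most $2^\ell$ actions. Give each action $\alpha$ its own \emph{route} $\omega_\alpha$, a closed walk from $h$ that is a concatenation of $\ell$ cycles, each being one of the given two. Every route returns to $h$ exactly $\ell$ times, so no route is a prefix of another. Let $|\omega_\alpha|$ be the number of its edges.

Every marker has a \emph{home} tube. The markers $X,Y,X_*,Y_*$ have home $h$. For $0<l<|\omega_\alpha|$ there are markers $X_{\alpha,l}$ and $Y_{\alpha,l}$, whose home is the tube reached after $l$ edges of $\omega_\alpha$. For $l=|\omega_\alpha|$, these names stand for $X,Y$ if $\alpha$ is ordinary, and for $X_*,Y_*$ if $\alpha$ is stop. The filter of a tube on one of the two cycles consists of $\Delta$ and the markers with that home. All other tubes have the filter $T$.

The only axiom is $X\#SY$, in tube $h$. This tube has both erasures and the operations
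\begin{align*}
 X&\mapsto X_{\alpha,1}v, & uY&\mapsto Y_{\alpha,1} &&\text{for each ordinary action $\alpha=(u,v)$},\\
 X\#&\mapsto X_{\alpha,1}, & Y&\mapsto Y_{\alpha,1} &&\text{for the action $\alpha={}$stop}.
\end{align*}
For $0<l<|\omega_\alpha|$, the home of $X_{\alpha,l}$ has the operations $X_{\alpha,l}\mapsto X_{\alpha,l+1}$ and $Y_{\alpha,l}\mapsto Y_{\alpha,l+1}$.

A marker is replaced only in its home, and the new marker has a different home. Hence a word with two markers can proceed to another tube only after each marker has been replaced exactly once, and only if the new homes agree. Consider a word $XwY$ in tube $h$, where $w$ represents a sentential form. Its two ends choose actions $\alpha$ and $\alpha'$. If $\alpha\ne\alpha'$, the routes separate before either is completed, and the word remains in the last common tube with both markers present. If $\alpha=\alpha'$, the word follows $\omega_\alpha$ and arrives in $h$ with the action applied to $w$. The order of the first two replacements does not matter. Indeed, $w$ contains $\#$, and $u$ either equals $\#$ or does not contain it, so $u$ is a suffix of $vw$ only if it is a suffix of $w$.

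Markers are erased only after stop has been completed. Therefore the available words without markers are exactly the sentential forms. The terminal ones pass all filters and reach the output, so Lemma~\ref{lem:program} gives the required system. An output tube outside the two cycles has the filter $T$, no axioms, and no rules, which proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:graphs}}\label{sec:proofgraphs}

Each $C_i^t$ is effectively regular, so $\cL(\cG)\subseteq\RE$ for every graph. Together with Lemma~\ref{lem:re}, this proves (iii).

For the upper bounds in (i) and (ii), we solve \eqref{eq:fix} for the tubes that can reach the output. We treat one strongly connected component at a time, in topological order. The languages $K_j\cap V_i^*$ arriving from earlier components are added to the axioms $A_i'$.

In case (i), every component is a single tube, and so every $K_i$ is effectively regular. In case (ii), every edge inside a component lies on a cycle. Hence no tube has two outgoing edges inside its component, and every component is a single tube or a cycle. A single tube has the same least solution as a ring of length one. By induction and Lemma~\ref{lem:cfring}, every $K_i$ is effectively context-free. In both cases, Lemma~\ref{lem:fix} gives the claim for $L(\Gamma)$.

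The lower bound in (ii) follows from Theorem~\ref{thm:two} and Lemma~\ref{lem:lower}. For (i), one tube with a terminal alphabet generates every regular language \cite{PRS98}. We use the output tube for this purpose, with the filter $\Sig$, and give the other tubes no axioms and no rules. \qed

\medskip
Without a terminal alphabet, one further tube is needed for universality.

\begin{corollary}\label{cor:hierarchy}
$\TT_1\subsetneq\TT_2\subsetneq\TT_3\subsetneq\TT_4=\RE$.
\end{corollary}

\begin{proof}
Adding a tube with an empty filter, no axioms, and no rules shows that $\TT_n\subseteq\TT_{n+1}$. Every language in $\CDH_n$ is the intersection of a language in $\TT_n$ with some $T^*$. So $\TT_2$ contains a non-regular language and $\TT_3$ contains a non-recursive one, whereas $\TT_1\subseteq\REG$ and $\TT_2\subseteq\CF$. The complete graph on four tubes has two cycles through a common tube that avoid the output. Hence $\TT_4=\RE$ by Lemma~\ref{lem:re}.

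It remains to separate $\TT_3$ from $\RE$. We show that every infinite language $L\subseteq a^*$ in $\TT_3$ is regular. Let $o=1$, and use the notation of Lemma~\ref{lem:fix}. The sets $A_1'$ and $K_j\cap V_1^*$ are contained in $L$, and splicing rules introduce no new letters. So $K_1$ is an infinite subset of $a^*$. If some rule in $R_1$ has all its components in $a^*$, then $K_1$ contains all sufficiently long powers of $a$, and $L$ is regular.

Otherwise, no rule of $R_1$ applies, and $K_1=A_1'\cup\bigl((K_2\cup K_3)\cap V_1^*\bigr)$. A word that goes from one of the tubes $2$ and $3$ to the other through tube $1$ can also go there directly. Therefore $K_2$ and $K_3$ are the languages of a ring of length two with the regular axiom sets $A_i'\cup(A_1'\cap V_i^*)$. By Lemma~\ref{lem:regring}, they are context-free. Hence $L$ is context-free and, being unary, regular.
\end{proof}

\section{Decidability}\label{sec:decidability}

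Since the translations in Theorem~\ref{thm:graphs} are effective, the classical results on context-free and type-0 grammars carry over.

\begin{corollary}
Let $\cG$ be a communication graph. Membership, emptiness, finiteness, and inclusion in a given regular language are decidable for test tube systems on $\cG$ in cases (i) and (ii) of Theorem~\ref{thm:graphs}. In particular, they are decidable for two tubes. In case (iii), all four problems are undecidable.
\end{corollary}

Kari and Kopecki \cite{KariKopecki} proved that one can decide whether a regular language is generated by a splicing system, that is, whether it belongs to $\TT_1$. Their result cannot be extended to languages given by two tubes.

\begin{corollary}
Given a system $\Gamma$ with two tubes, it is undecidable whether $L(\Gamma)$ is generated by a splicing system, whether it is regular, and whether it equals a given regular language.
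\end{corollary}

\begin{proof}
Let the non-erasing morphisms $g$ and $h$ be an instance of Post's correspondence problem. Let $E=\{x\#y\mid x\ne\e,\ y=g(x)=h(x)\}$, over an alphabet $\Theta$, and let $L=c\,(\Theta^*\setminus E)\,d$ with new letters $c$ and $d$.

An automaton with the anchors $c$ and $d$ accepts $L$. Words of the wrong shape are recognized by the finite control. To verify that $y\ne g(x)$, it counts up along a prefix of $g(x)$ and down along a prefix of $y$. It checks that the two prefixes are followed by different letters, or that exactly one of them is the whole word. The anchors ensure that the prefixes have equal length. The test for $y\ne h(x)$ is the same. By Theorem~\ref{thm:two}, we can construct a system with two tubes for $L$.

If the instance has no solution, then $L=c\Theta^*d$. This regular language is generated by the axioms $cd$ and $cad$, for $a\in\Theta$, with the rule $(\e,d;c,\e)$ and its twin. If the instance has a solution, then $E$ contains words $x\#y$ with arbitrarily long $y$, and $y$ is determined by $x$. So $E$ is not regular. Then $L$ is not regular either, and no splicing system generates it.
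\end{proof}

\section*{Final Remarks}

The generative power of test tube systems is now known for every number of tubes in the presence of a terminal alphabet, and the three tubes of \cite{PRM98} are optimal. What makes a graph universal is a choice between two ways of returning to the same tube. A single cycle, however long, provides only a counter. The upper bounds in Theorems~\ref{thm:two} and~\ref{thm:graphs} were proved for triplets, so they also hold for Pixton's variant of splicing.

Our proofs rely on the fact that a tube keeps the words that pass its own filter, through Lemma~\ref{lem:fix}. The universality result of Verlan and Margenstern \cite{VM11} shows that this feature of the original model cannot be dropped.

Two questions remain. For graphs with several disjoint cycles, we have placed $\cL(\cG)$ between $\CDH_2$ and $\CF$, but have not determined it exactly. We have also made no attempt to bound the running time of our algorithms, and the complexity of the membership and emptiness problems for two tubes, with the system as part of the input, is open.

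\end{document}
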